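\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\dint}{\mathrm d}
\newcommand{\TV}{\mathrm d_{\mathsf{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Random sections of arbitrary dimension]{Berry-Esseen bounds for the volume of random sections of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

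\begin{abstract}
We study the volume of the section of a convex body in $\R^n$ by a uniformly distributed $k$-dimensional subspace. For $\ell_p^n$-balls, central limit theorems have been obtained for fixed codimension by Adamczak, Pivovarov, and Simanjuntak, and for fixed dimension by Prochno, Th\"ale, and Tuchel. We settle the whole range in between. For $1\le p<\infty$, $p\ne2$, and every $1\le k<n$, the relative variance of the volume has order $(n-k)^2/n^3$, and the standardized volume is within $C_p/\sqrt k$ of a Gaussian in total variation. The same holds for the cube when $k$ is at least a fixed proportion of $n$. The proof rests on a concentration phenomenon that is not special to $\ell_p^n$: every origin-symmetric convex body has a position in which the volume of a random $k$-dimensional section is $1+o(1)$ times its mean with high probability, as soon as $k$ and $n-k$ tend to infinity.
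\end{abstract}

\maketitle

\section{Introduction and results}

Random sections have been central to high-dimensional convexity since Dvoretzky's theorem. The classical estimates, for which we refer to \cite{BGVV}, typically determine the volume of such a section up to a factor that is exponential in its dimension or codimension. Finer information is available near the two ends of the range of dimensions. Refining Klartag's central limit theorem \cite{K07}, Eldan and Klartag \cite{EK} showed that most central sections of an isotropic convex body have almost the same volume if the codimension is at most a small power of $n$. For the unit ball $\B_p^n$ of $\ell_p^n$, average volumes of sections were studied by Koldobsky and Lifshits \cite{KL}. The study of Gaussian fluctuations began with the theorem of Paouris, Pivovarov, and Zinn \cite{PPZ} on projections of the cube of fixed dimension. Adamczak, Pivovarov, and Simanjuntak \cite{APS} then proved central limit theorems for the volume of random sections of $\B_p^n$ of fixed codimension, and Prochno, Th\"ale, and Tuchel \cite{PTT} did so for fixed dimension. To our knowledge, neither a limit theorem nor the order of the variance has been established when both the dimension and the codimension grow, for instance for half-dimensional sections of the cube or the cross-polytope.

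In this paper we close that gap. A related result is that of Johnston and Prochno \cite{JP}, who removed a restriction on the subspace dimension from the Berry-Esseen bound for the Euclidean norm of a projected random point of $\B_p^n$. They represent the statistic through independent coordinates, split off a leading term, and bound the remainder uniformly in the subspace dimension. They then compare the leading term with a Gaussian of its own variance, and pass to the limiting variance only at the end. Our argument has a similar outline, and we use their comparison of Gaussians to prove Theorem \ref{thmC}.

One difference is that the volume of a section is not a smooth function of a few sums, so Taylor's formula does not produce the leading term. We expand in spherical harmonics instead. A Gaussian representation expresses each term through cumulants, which takes care of the low degrees. The high degrees depend on the angle between two points of the same section, as in second moment computations for the perceptron (see \cite{Tal}). We control this angle by a quantitative form of the (B)-theorem of Cordero-Erausquin, Fradelizi, and Maurey \cite{CFM}. This part of the argument works for every origin-symmetric convex body.

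\subsection{Random sections and the associated measure on the sphere}
Let $K\subset\R^n$ be an origin-symmetric convex body with norm $\|\cdot\|_K$, let $1\le k\le n-1$, and let $E$ be distributed according to the Haar probability measure on the Grassmannian $\mathbb G_{n,k}$. We are interested in the relative fluctuation
\[
F_{K,k}:=\frac{\vol_k(K\cap E)}{\E\vol_k(K\cap E)}-1 .
\]
Let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$, and let $\nu_{K,k}$ be the probability measure whose density with respect to $\sigma$ is proportional to $\|\theta\|_K^{-k}$. We call $K$ \emph{$k$-isotropic} if
\[
\int\theta\theta^{\mathsf T}\,\nu_{K,k}(\dint\theta)=\frac1n I .
\]
Positions of this kind were studied by Bastero and Romance \cite{BR}. Every $K$ has a $k$-isotropic linear image, namely any volume-preserving image that maximizes the mean volume of the $k$-dimensional sections (Lemma \ref{position}). A body that is invariant under signed permutations of the coordinates, such as $\B_p^n$, is $k$-isotropic for every $k$.

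\subsection{Sections of symmetric convex bodies}
Our first result concerns the volume itself rather than its $k$-th root.

\begin{thmalpha}\label{thmA}
There is an absolute constant $C$ such that, whenever $\min\{k,n-k\}\ge C$ and $K\subset\R^n$ is a $k$-isotropic origin-symmetric convex body,
\[
\Var[F_{K,k}]\le\frac{C}{\min\{k,n-k\}} .
\]
\end{thmalpha}

In particular, every origin-symmetric convex body has a position in which $99\%$ of the sections of dimension $\lfloor n/2\rfloor$ have the same volume up to a factor $1+O(n^{-1/2})$. The next theorem shows that the order in Theorem \ref{thmA} is attained when $k/n$ stays away from $0$ and $1$.

\subsection{Sections of $\ell_p^n$-balls}
Write $\TV$ for the total variation distance and $N_s$ for a centered Gaussian random variable with variance $s^2$.

\begin{thmalpha}\label{thmB}
Let $1\le p<\infty$, $p\ne2$, and $1\le k\le n-1$, and put $F:=F_{\B_p^n,k}$. There are constants $c,C\in(0,\infty)$ depending only on $p$ such that
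\[
c\,\frac{(n-k)^2}{n^3}\le\Var[F]\le C\,\frac{(n-k)^2}{n^3}
\qquad\text{and}\qquad
\TV\bigg(\frac{F}{\sqrt{\Var[F]}},N_1\bigg)\le\frac{C}{\sqrt k}.
\]
For every $\varepsilon\in(0,1)$ the same holds for $p=\infty$ and $\varepsilon n\le k\le n-1$, with constants depending only on $\varepsilon$.
\end{thmalpha}

\begin{rmk}
Theorem \ref{thmB} gives asymptotic normality whenever $k\to\infty$, with no condition on $n-k$. For fixed codimension it gives the rate $n^{-1/2}$ in the setting of \cite{APS}. The distance bound says nothing for bounded $k$, which is the regime of \cite{PTT}. We do not prove a limit theorem for the cube when $k=o(n)$.
\end{rmk}

\subsection{Sections of proportional dimension}
For $u>0$ let $\eta_u$ be the probability measure on $\R$ with density proportional to
\[
e^{-x^2/2-u|x|^p}\quad(p<\infty),\qquad\qquad e^{-x^2/2}\,\mathbf 1_{\{u|x|\le1\}}\quad(p=\infty).
\]
Its variance $v(u)$ is smooth, has negative derivative, and decreases from $1$ to $0$. Given $\lambda\in(0,1)$, let $\xi$ have the law $\eta_u$ with $v(u)=1-\lambda$, and define
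\[
s(p,\lambda):=\frac{\big|\E[\xi^4]-3(1-\lambda)^2\big|}{\sqrt8\,\lambda(1-\lambda)} .
\]

\begin{thmalpha}\label{thmC}
Let $1\le p\le\infty$, $p\ne2$, and suppose that $\lambda_n:=k_n/n$ converges to $\lambda\in(0,1)$. Then $s(p,\lambda)>0$, and for all large $n$,
\[
\TV\big(\sqrt n\,F_{\B_p^n,k_n},\,N_{s(p,\lambda)}\big)\le C_{p,\lambda}\max\Big\{\frac1{\sqrt n},\,|\lambda_n-\lambda|\Big\}.
\]
\end{thmalpha}

\subsection{Overview}
Section \ref{sec:prelim} contains the harmonic expansion, its probabilistic representation, and the estimates for weighted Gaussian measures that we need. Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B}, and \ref{sec:C}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
Throughout,
\[
d:=n-k,\qquad \kappa:=\frac{kd}{n},\qquad \varpi(s):=\min\{s^2,|s|\},\qquad (a)_j:=a(a+1)\cdots(a+j-1).
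\]
Note that $1/\kappa=1/k+1/d$, so $\frac12\min\{k,d\}\le\kappa\le\min\{k,d\}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Hilbert-Schmidt norm of a matrix or tensor. The letter $G$ denotes a standard Gaussian vector of the appropriate dimension, and $\gamma$ is its law. The constants $c,C$ may change from line to line. They are absolute in Sections \ref{sec:prelim} and \ref{sec:A}.

\subsection{Spherical harmonics and a probabilistic representation}
Let $\phi$ be the density of $\nu:=\nu_{K,k}$, and let $\phi_j$ be its component in the space of spherical harmonics of degree $2j$. Let $\mathcal Rf(E)$ be the average of $f$ over the unit sphere of $E$. Integration in polar coordinates gives
\[
F_{K,k}=\mathcal R\phi-1=\sum_{j\ge1}F_j,\qquad F_j:=\mathcal R\phi_j .
\]
Put $T_j:=\E[F_j^2]$. For $\theta,\theta'\in\mathbb S^{n-1}$ write $\tau=\langle\theta,\theta'\rangle$. For $1<q\le n$ define
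\[
w_q(\tau):=a_q(1-\tau^2)^{-(n-q)/2},\quad
a_q:=\frac{\Gamma(\frac q2)\Gamma(\frac{n-1}2)}{\Gamma(\frac{q-1}2)\Gamma(\frac n2)},\quad
r_j(q):=\frac{(\frac12)_j(\frac{n-q}2)_j}{(\frac q2)_j(\frac{n-1}2)_j}.
\]
The constant $a_q$ increases with $q$, and $a_q\le\min\{1,C\sqrt{q/n}\}$. The formula for $r_j$ also makes sense for $q=1$, where it gives $1$.

\begin{lemma}\label{expansion}
We have $\Var[F_{K,k}]=\sum_{j\ge1}T_j$ and $T_j=r_j(k)\|\phi_j\|_{L^2(\sigma)}^2$. Moreover, for every integer $m\ge0$ with $k-2m>1$,
\begin{equation}\label{tailformula}
\sum_{j\ge1}T_j\Big(1+\frac{2j}{d+2m}\Big)^m\Big(1+\frac{2j}k\Big)^m\le\iint\frac{w_k(\tau)}{(1-\tau^2)^m}\,\nu(\dint\theta)\,\nu(\dint\theta').
\end{equation}
\end{lemma}

\begin{proof}
Under $w_q\,\sigma\otimes\sigma$ the variable $\tau$ has density proportional to $(1-\tau^2)^{(q-3)/2}$, so the mean of $\tau^{2i}$ is $(\frac12)_i/(\frac q2)_i$. The Gegenbauer polynomial of degree $2j$ with value $1$ at $1$ is
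\[
(-1)^j\,\frac{(\frac12)_j}{(\frac{n-1}2)_j}\;{}_2F_1\Big(-j,\,j+\frac n2-1;\,\frac12;\,\tau^2\Big).
\]
By the Chu-Vandermonde identity its mean is $r_j(q)$. The Funk-Hecke theorem \cite{Gro} therefore shows that the integral operator with kernel $w_q$ acts on harmonics of degree $2j$ as multiplication by $r_j(q)$.

For $k\ge2$, two independent uniform points on the sphere of the random subspace $E$ have joint law $w_k\,\sigma\otimes\sigma$. This proves the first two claims, which are trivial for $k=1$.

For \eqref{tailformula}, apply the same identity with $q=k-2m$ and use $w_{k-2m}\le w_k(1-\tau^2)^{-m}$ together with
\[
\frac{r_j(k-2m)}{r_j(k)}=\frac{(\frac d2+j)_m}{(\frac d2)_m}\cdot\frac{(\frac k2-m+j)_m}{(\frac k2-m)_m}\ge\Big(1+\frac{2j}{d+2m}\Big)^m\Big(1+\frac{2j}k\Big)^m.\qedhere
\]
\end{proof}

Let $\overline\mu$ be the probability measure on $\R^n$ proportional to $\|x\|_K^{-k}\gamma(\dint x)$. If $X\sim\overline\mu$, then $X/|X|$ and $|X|^2$ are independent, with laws $\nu$ and $\chi^2_d$. A homogeneous harmonic polynomial of degree $2j$ has the form $Y(x)=\langle\mathsf Y,x^{\otimes2j}\rangle$ with a symmetric traceless tensor $\mathsf Y$. Define
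\[
\mathcal H_j:=\sup\Big\{\int Y\,\dint\overline\mu\;:\;Y\text{ as above},\ \|\mathsf Y\|=1\Big\}.
\]

\begin{lemma}\label{representation}
For $j\ge1$,
\[
T_j=\frac{(\frac n2)_{2j}}{4^j\,j!\,(\frac k2)_j(\frac d2)_j(\frac{n-1}2)_j}\,\mathcal H_j^2 .
\]
In particular, $T_j\le(25/\kappa)^j\,\mathcal H_j^2$ for $j\le n$.
\end{lemma}

\begin{proof}
A homogeneous harmonic polynomial of degree $2j$ belongs to the Hermite chaos of that order, so $\E[Y(G)^2]=(2j)!\|\mathsf Y\|^2$. By homogeneity,
\begin{equation}\label{normY}
\|Y\|_{L^2(\sigma)}^2=\frac{(2j)!\,\|\mathsf Y\|^2}{4^j(\frac n2)_{2j}},\qquad
\int Y\,\dint\overline\mu=2^j\Big(\frac d2\Big)_j\int Y\,\dint\nu .
\end{equation}
Now use $\|\phi_j\|_{L^2(\sigma)}=\sup_Y\int Y\dint\nu/\|Y\|_{L^2(\sigma)}$ and $(2j)!=4^jj!(\frac12)_j$.
\end{proof}

\begin{lemma}\label{position}
The function $M\mapsto\E\vol_k(MK\cap E)$ attains its maximum on $SL_n(\R)$. If $M$ is a maximizer, then $MK$ is $k$-isotropic.
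\end{lemma}

\begin{proof}
The function is a constant multiple of $\E\|M^{-1}G\|_K^{-k}$. Let $t_1\le\dots\le t_n$ be the singular values of $M$. Take $\alpha_i=k/n$, except that $\alpha_1=k/n+\epsilon$ and $\alpha_n=k/n-\epsilon$, with $\epsilon>0$ so small that all $\alpha_i$ lie in $(0,1)$. The weighted arithmetic-geometric mean inequality gives
\[
\E|M^{-1}G|^{-k}\le\prod_it_i^{\alpha_i}\,\E|G_i|^{-\alpha_i}=C_{n,k}(t_1/t_n)^\epsilon.
\]
Hence the function vanishes at infinity and has a maximizer, which we may assume to be $I$. For symmetric traceless $H$, differentiating $\int\|y\|_K^{-k}\exp(-|e^{sH}y|^2/2)\,\dint y$ at $s=0$ gives $\int\langle Hx,x\rangle\,\dint\overline\mu=0$. This is $k$-isotropy.
\end{proof}

\subsection{Gaussian measures weighted by a norm}
For a norm $V$ on $\R^N$, let $\mu=\mu_V$ be the probability measure proportional to $e^{-V}\gamma$. In this subsection $X\sim\mu$. The Brascamp-Lieb inequality (see \cite{BGL}) gives the Poincar\'e inequality
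\begin{equation}\label{poincare}
\Var[f(X)]\le\E|\nabla f(X)|^2 .
\end{equation}
Let $\Sigma$ be the covariance matrix of $\mu$, let $\Sigma^\circ$ be its traceless part, and put $D:=I-\Sigma$. By \eqref{poincare}, $D$ is positive semidefinite. With $\beta:=\tr\Sigma\cdot\tr D/N$ we have
\begin{equation}\label{beta}
\min\{\tr\Sigma,\tr D\}\le2\beta,\qquad\tr(\Sigma D)=\beta-\|\Sigma^\circ\|^2 .
\end{equation}
For symmetric matrices $M,H$ define
\[
\mathcal B(M,H):=2\tr(M\Sigma H)-\Cov\big[\langle MX,X\rangle,\langle HX,X\rangle\big].
\]
The inequality $\mathcal B(H,H)\ge0$ is the (B)-theorem of \cite{CFM}. We need a quantitative version. Its proof combines the argument of \cite{CFM} with a use of Bochner's formula modeled on Klartag's improved Lichnerowicz inequality \cite{K23}. A different stability estimate is given in \cite{HLRV}.

\begin{lemma}\label{Btheorem}
For every symmetric $H$ we have $\frac12\tr(H^2\Sigma D)\le\mathcal B(H,H)\le2\tr(H^2\Sigma)$.
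\end{lemma}

\begin{proof}
The upper bound is obvious. For the lower bound we may replace $V$ by a smooth even convex function, since mollification changes the moments by arbitrarily little. Let $L:=\Delta-\langle x+\nabla V,\nabla\rangle$. The set $LC_c^\infty$ is dense in the mean-zero subspace of $L^2(\mu)$ \cite{CFM}, and for $f\in C_c^\infty$ Bochner's formula gives
\begin{equation}\label{bochner}
\E(Lf)^2\ge\E\|\nabla^2f\|^2+\E|\nabla f|^2 .
\end{equation}

Let $l(x)=\langle z,x\rangle$, which has mean zero, and choose a sequence of $f\in C_c^\infty$ with $-Lf\to l$ in $L^2(\mu)$. Then $\E\nabla f=\E[-X\,Lf]\to\Sigma z$. By \eqref{bochner}, and by \eqref{poincare} applied to each $\partial_if$, we have $2\E|\nabla f|^2\le\E(Lf)^2+|\E\nabla f|^2$. For $\varphi\in C_c^\infty$ it follows that
\[
\E[l\varphi]=\lim\E\langle\nabla f,\nabla\varphi\rangle\le\Big(\tfrac12\langle(\Sigma+\Sigma^2)z,z\rangle\Big)^{1/2}\big(\E|\nabla\varphi|^2\big)^{1/2}.
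\]
Also $\E[l\varphi]\le\langle\Sigma z,z\rangle^{1/2}(\E\varphi^2)^{1/2}$. Adding these two bounds and using $ab\le a^2/4+b^2$, we obtain
\begin{equation}\label{linear}
2\E[l\varphi]-\E|\nabla\varphi|^2-\E\varphi^2\le\tfrac18\langle(3\Sigma+\Sigma^2)z,z\rangle .
\end{equation}

Now let $Q(x)=\langle Hx,x\rangle$ and choose $f$ with $-Lf\to Q-\E Q$. Then $\Var[Q]$ is the limit of $2\E\langle\nabla Q,\nabla f\rangle-\E(Lf)^2$. Apply \eqref{bochner}, and then \eqref{linear} with $z=2He_i$ and $\varphi=\partial_if$. Summing over $i$ gives $\Var[Q]\le\frac12\tr(H^2(3\Sigma+\Sigma^2))$, which is the claim.
\end{proof}

Next we deform the norm. Fix a symmetric $H$, and let $\Sigma_s,D_s,\beta_s,\mathcal B_s$ be the quantities associated with the norm $V\circ e^{-sH}$. Define
\[
\psi(s):=\log\E\,e^{-V(e^{-sH}G)},\qquad\rho(s):=\Big|\int_0^s\mathcal B_y(H,H)^{1/2}\,\dint y\Big| .
\]

\begin{lemma}\label{path}
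The following statements hold.
\begin{enumerate}
\item[(i)] $\psi'(s)=\tr(HD_s)$ and $\psi''(s)=-\mathcal B_s(H,H)\le0$. Moreover, $\mathcal B_s(I,I)\le4\beta_s$.
\item[(ii)] $|\sqrt{\beta_s}-\sqrt{\beta_0}|\le\rho(s)$, \ $\|\Sigma_s^\circ-\Sigma_0^\circ\|\le\sqrt2\,\rho(s)$, \ and \ $\rho(s)^2\le s\,(\psi'(0)-\psi'(s))$.
\item[(iii)] If $H^2=I$ and $\|\Sigma_0^\circ\|\le\frac14\sqrt{\beta_0}$, then $\psi(s)\le\psi(0)+s\psi'(0)-\frac1{128}\beta_0\,\varpi(s)$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substituting $x=e^{sH}y$ and differentiating under the integral sign gives $\psi'(s)=\tr(HD_s)$ and
\begin{equation}\label{derivative}
\frac{\dint}{\dint s}\tr(M\Sigma_s)=\mathcal B_s(M,H)\qquad\text{for symmetric }M.
\end{equation}
In particular $\psi''=-\mathcal B_s(H,H)$. When $H=I$, homogeneity gives $\psi(s)=\log\E\exp(-e^{-s}V(G))$. Hence $\tr D=\psi'(0)=\E V(X)>0$ and
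\[
\mathcal B(I,I)=-\psi''(0)=\E V(X)-\Var[V(X)]\le\tr D.
\]
Since also $\mathcal B(I,I)\le2\tr\Sigma$, \eqref{beta} yields $\mathcal B(I,I)\le4\beta$. This applies to every norm, and so to $V\circ e^{-sH}$.

(ii) The form $\mathcal B_s$ is positive semidefinite, so it satisfies the Cauchy-Schwarz inequality. From \eqref{derivative} we get
\[
|\beta_s'|\le|\mathcal B_s(I,H)|\le2\sqrt{\beta_s}\,\mathcal B_s(H,H)^{1/2}.
\]
Since $\mathcal B_s(M,M)\le2\|M\|^2$, we also get $\|\Sigma_s'\|\le\sqrt2\,\mathcal B_s(H,H)^{1/2}$. Integration proves the first two claims. The third is the Cauchy-Schwarz inequality for the integral defining $\rho$.

(iii) Replacing $H$ by $-H$ if necessary, we may assume $s>0$. Put $e(s):=\psi'(0)-\psi'(s)$, and first let $s\le1$. If $\rho(s)\le\frac18\sqrt{\beta_0}$, then for $0\le y\le s$, Lemma \ref{Btheorem}, \eqref{beta}, and (ii) give
\[
\mathcal B_y(H,H)\ge\frac{\beta_0}2\Big[\Big(\frac78\Big)^2-\Big(\frac14+\frac{\sqrt2}8\Big)^2\Big]\ge\frac{\beta_0}4,
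\]
so that $e(s)\ge\beta_0s/4$. Otherwise $e(s)\ge\rho(s)^2/s\ge\beta_0/64$. As $e$ is nondecreasing, we conclude that $e(s)\ge\beta_0\min\{s,1\}/64$ for all $s>0$. It remains to integrate.
\end{proof}

Let $\mathsf C_b$ be the $b$-th cumulant tensor of $\mu$. We bound it by iterating \eqref{poincare} on Appell polynomials. These polynomials also play a role in recent work on the Kannan-Lov\'asz-Simonovits conjecture, see \cite{BK}.

\begin{lemma}\label{cumulants}
For $b\ge3$ we have $\|\mathsf C_b\|\le(b-1)!\sqrt{2\beta}$.
\end{lemma}

\begin{proof}
For a symmetric tensor $S$ of order $r$ put
\[
A_S(x):=\Big\langle S,\nabla_z^r\Big(e^{\langle z,x\rangle}\big/\E e^{\langle z,X\rangle}\Big)\Big|_{z=0}\Big\rangle .
\]
For $r\ge1$ we have $\E A_S=0$, $\partial_iA_S=rA_{S(e_i,\cdot)}$, and $\E[X_iA_S]=\langle\mathsf C_{r+1}(e_i,\cdot),S\rangle$. Induction and \eqref{poincare} give $\E A_S^2\le\E|\nabla A_S|^2\le r!^2\|S\|^2$.

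Take $r=b-1\ge2$. The Cauchy-Schwarz inequality gives $|\E[X_iA_S]|\le\sqrt{\Sigma_{ii}}\,r!\|S\|$. The form $\mathcal E(f,g):=\E\langle\nabla f,\nabla g\rangle-\Cov[f,g]$ is positive semidefinite by \eqref{poincare}, and $\mathcal E(x_i,A_S)=-\E[X_iA_S]$ because $\E\,\partial_iA_S=0$. Therefore $|\E[X_iA_S]|\le\sqrt{D_{ii}}\,r!\|S\|$ as well. Take the supremum over $S$, square, sum over $i$, and use \eqref{beta}.
\end{proof}

\subsection{Normal approximation on the Grassmannian}
For $a<b$ let $J_{ab}=e_ae_b^{\mathsf T}-e_be_a^{\mathsf T}$, and let $\partial_{ab}$ be the derivative along the rotations $e^{tJ_{ab}}$. For functions on $\mathbb G_{n,k}$ we write $\nabla=(\partial_{ab})_{a<b}$ and $\Delta=\sum_{a<b}\partial_{ab}^2$. On the sphere the latter expression is the Laplace-Beltrami operator. Since $\mathcal R$ commutes with rotations,
\[
-\Delta F_j=\Lambda_jF_j,\qquad\Lambda_j:=2j(2j+n-2).
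\]
The spectral gap of $SO(n)$ (see \cite{MeBook}) gives
\begin{equation}\label{gap}
\Var[f]\le\frac Cn\,\E|\nabla f|^2\qquad(n\ge3).
\end{equation}

We use Stein's method in the form introduced for eigenfunctions by Meckes \cite{Me} and for Gaussian functionals by Nourdin and Peccati \cite{NP}. If $f$ is centered, $\E|\nabla f|^2<\infty$, and $\Var[f]=s^2>0$, then
\begin{equation}\label{stein}
\TV(f/s,N_1)\le\frac2{s^2}\,\E\big|s^2-\langle\nabla f,\nabla(-\Delta)^{-1}f\rangle\big| .
\end{equation}
Indeed, $\E[f\varphi(f)]=\E[\varphi'(f)\langle\nabla f,\nabla(-\Delta)^{-1}f\rangle]$ by integration by parts, and the solution of Stein's equation for a continuous test function with values in $[0,1]$ has derivative bounded by $2$.

Finally, the $L^1$-estimate in the proof of \cite[Lemma 2.5]{JP} gives
\begin{equation}\label{gaussians}
\TV(N_s,N_t)\le\frac12\Big(\frac{t^2}{s^2}-1\Big)\qquad(0<s\le t).
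\end{equation}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Throughout this section $K$ is $k$-isotropic and $\kappa$ exceeds a sufficiently large absolute constant.

\subsection{The set-up}
Let $\mu_s$ be the measure associated with the norm $e^{-s}\|\cdot\|_K$, and use the notation of Lemma \ref{path} with $H=I$. The function
\[
g(s):=\log\E\exp(-e^{-s}\|G\|_K)-ks
\]
is concave and tends to $-\infty$ as $|s|\to\infty$. Dilating $K$ does not change $F_{K,k}$, so we may assume that $g$ is maximal at $0$. Then $\tr D_0=k$ and $\beta_0=\kappa$. Let $\pi$ be the probability measure on $\R$ with density proportional to $e^g$. The identity $\Gamma(k)\|x\|_K^{-k}=\int\exp(-ks-e^{-s}\|x\|_K)\,\dint s$ gives the representation
\begin{equation}\label{mixture}
\overline\mu=\int\mu_s\,\pi(\dint s).
\end{equation}

By Lemma \ref{path}(ii) and integration by parts, $\int\rho^2\dint\pi\le-\int sg'(s)\,\pi(\dint s)=1$. Since $K$ is $k$-isotropic, \eqref{mixture} gives $\int\Sigma_s^\circ\,\pi(\dint s)=0$, and therefore $\|\Sigma_0^\circ\|\le\sqrt2\int\rho\,\dint\pi\le\sqrt2$. Moreover, $|\rho'|\le2\sqrt{\beta_s}\le2(\sqrt\kappa+\rho)$ by parts (i) and (ii) of the lemma. Gronwall's inequality now yields
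\begin{equation}\label{radial}
\rho(s)\le\sqrt\kappa\,(e^{2|s|}-1),\qquad
|\sqrt{\beta_s}-\sqrt\kappa|\le\rho(s),\qquad
\|\Sigma_s^\circ\|\le\sqrt2\,(1+\rho(s)).
\end{equation}
In particular, $|g''|\le4\beta_s\le C\kappa$ on $[-1,1]$. This and Lemma \ref{path}(iii) show that
\begin{equation}\label{gbounds}
\int e^{g(s)-g(0)}\,\dint s\ge\frac c{\sqrt\kappa},\qquad g(s)-g(0)\le-\frac{\kappa\,\varpi(s)}{128}.
\end{equation}
With $y=\sqrt\kappa|s|$ we have $\kappa\varpi(s)\ge y-1$ and $\rho(s)\le2ye^{2y/\sqrt\kappa}$. Consequently, for $1\le j\le\sqrt\kappa/512$,
\begin{equation}\label{rhomoments}
\int(1+\rho)^j\,\dint\pi\le C\int_0^\infty(1+2y)^je^{-y/256}\,\dint y\le(Cj)^j .
\end{equation}

\subsection{A bound for the terms of low degree}
Let $Y$ be harmonic of degree $2j$ with $\|\mathsf Y\|=1$. By the moment-cumulant formula,
\begin{equation}\label{partitions}
\int Y\,\dint\mu_s=\sum_{\mathcal P}\Big\langle\mathsf Y,\bigotimes_{B\in\mathcal P}\mathsf C_{|B|}\Big\rangle,
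\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,2j\}$. Since $\mu_s$ is even, only partitions into blocks of even size contribute. Since $\mathsf Y$ is traceless, we may replace each factor $\mathsf C_2=\Sigma_s$ by $\Sigma_s^\circ$.

Such a partition has at most $j$ blocks, and at most $\lfloor j/2\rfloor$ of them have four or more elements. Also $\sum_{\mathcal P}\prod_B(|B|-1)!\le(2j)!$, by counting permutations according to their cycles. Lemma \ref{cumulants} and \eqref{radial} therefore give
\[
\Big|\int Y\,\dint\mu_s\Big|\le(2j)!\,2^{j/2}(1+\rho(s))^j\,\kappa^{\lfloor j/2\rfloor/2}.
\]
We integrate against $\pi$, and use \eqref{rhomoments} and Lemma \ref{representation} to obtain
\begin{equation}\label{lowA}
T_j\le(Cj)^{6j}\kappa^{-\lceil j/2\rceil}\qquad(1\le j\le\sqrt\kappa/512).
\end{equation}

\subsection{A bound for the terms of high degree}

\begin{proposition}\label{high}
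For every $J\ge1$ we have $\sum_{j>J}j^2T_j\le C\kappa^2e^{-c\min\{J,\kappa\}}$.
\end{proposition}

\begin{proof}
Let $m=\lfloor c_1\kappa\rfloor$, where $c_1>0$ is a small absolute constant, and let $\mathcal I$ be the right-hand side of \eqref{tailformula}. We shall show that $\mathcal I\le C$. Since $2m\le d$, this implies $\sum_jT_j(1+j/\kappa)^m\le C$. The proposition then follows, because $j^2\le\kappa^2(1+j/\kappa)^2$ and $(1+j/\kappa)^{m-2}\ge e^{c\min\{j,\kappa\}}$.

\emph{Step 1: a Gaussian representation of $\mathcal I$.}
For a positive definite $2\times2$ matrix $S$, put $\zeta(S):=S_{11}S_{22}/\det S$. If $S$ is the Gram matrix of $x,y\in\R^n$ and $\tau$ is the cosine of their angle, then $\zeta(S)=(1-\tau^2)^{-1}$. The radial projection of $e^{-\|x\|_K}|x|^{-d}\dint x$ is a multiple of $\nu$, so
\begin{equation}\label{I1}
\mathcal I=\frac{a_k}{\mathcal J^2}\iint e^{-\|x\|_K-\|y\|_K}(\det S)^{-d/2}\zeta(S)^m\,\dint x\,\dint y,
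\end{equation}
where
\[
\mathcal J:=\int e^{-\|x\|_K}|x|^{-d}\,\dint x=\frac{2(2\pi)^{n/2}}{2^{d/2}\Gamma(\frac d2)}\int e^{g(s)}\,\dint s .
\]
The last identity comes from $2^{d/2}\Gamma(\frac d2)|x|^{-d}=2\int\exp(d\cdot s-e^{2s}|x|^2/2)\,\dint s$.

Let $A$ be a $2\times2$ Wishart matrix with $d$ degrees of freedom and scale matrix $S^{-1}$. Each $A_{ii}$ has the law of $(S^{-1})_{ii}\chi^2_d$, and $\det A$ has the law of $\chi^2_d\chi^2_{d-1}/\det S$ with independent factors. As $\zeta(S^{-1})=\zeta(S)$,
\[
\E\log\zeta(A)=\log\zeta(S)+\E\log\chi_d^2-\E\log\chi^2_{d-1}\ge\log\zeta(S).
\]
Jensen's inequality gives $\zeta(S)^m\le\E[\zeta(A)^m]$. In terms of the Wishart density, this reads
\begin{equation}\label{wishart}
(\det S)^{-d/2}\zeta(S)^m\le\frac1{2^d\sqrt\pi\,\Gamma(\frac d2)\Gamma(\frac{d-1}2)}\int_{A>0}(\det A)^{(d-3)/2}\zeta(A)^me^{-\tr(AS)/2}\,\dint A .
\end{equation}

We use the coordinates
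\[
A=e^{2s}e^{2tH_\vartheta},\qquad H_\vartheta=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix},\qquad s\in\R,\quad t\ge0,\quad\vartheta\in[0,2\pi).
\]
Then $(\det A)^{-3/2}\dint A=8\sinh(2t)\,\dint s\,\dint t\,\dint\vartheta$ and $\zeta(A)\le\cosh^2(2t)\le e^{4\varpi(t)}$. Let $V(x,y):=\|x\|_K+\|y\|_K$, regard $H_\vartheta$ as the matrix $H_\vartheta\otimes I_n$ on $\R^{2n}$, and put
\[
h(s,t,\vartheta):=\log\E\exp\big(-V(e^{-sI-tH_\vartheta}G)\big)-2ks .
\]
A linear change of variables shows that
\[
(\det A)^{d/2}\iint e^{-V(x,y)-\tr(AS)/2}\,\dint x\,\dint y=(2\pi)^ne^{h(s,t,\vartheta)}.
\]
Insert \eqref{wishart} into \eqref{I1}, and use $a_k\Gamma(\frac d2)/\Gamma(\frac{d-1}2)\le C\sqrt\kappa$ and \eqref{gbounds}. The result is
\begin{equation}\label{I2}
\mathcal I\le C\kappa^{3/2}\iiint e^{h(s,t,\vartheta)-2g(0)+4m\varpi(t)}\sinh(2t)\,\dint s\,\dint t\,\dint\vartheta .
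\end{equation}

\emph{Step 2: the decay of $h$.}
Clearly $h(s,0,\vartheta)=2g(s)$. Let $|s|\le1/25$. By \eqref{radial} we have $\rho(s)\le\sqrt\kappa/10$, and hence $\beta_s\ge\kappa/2$ and $\|\Sigma_s^\circ\|\le\frac14\sqrt{\beta_s}$.

The measure on $\R^{2n}$ associated with the norm $e^{-s}V$ is $\mu_s\otimes\mu_s$. Passing from $\mu_s$ to this product doubles both $\beta$ and $\|\Sigma^\circ\|^2$. As $H_\vartheta^2=I$, Lemma \ref{path}(iii) applies to $t\mapsto h(s,t,\vartheta)$. The derivative of this function at $0$ is $\tr(H_\vartheta\otimes D_s)=0$. Together with \eqref{gbounds}, this gives
\[
h(s,t,\vartheta)-2g(0)\le-\frac\kappa{128}(s^2+t^2)\qquad\text{whenever }\sqrt{s^2+t^2}\le\frac1{25}.
\]
By Lemma \ref{path}(i), $h$ is concave along each ray $y\mapsto(ys,yt,\vartheta)$. Therefore, with $c_0=1/3200$,
\[
h(s,t,\vartheta)-2g(0)\le-c_0\kappa\,\varpi\big(\sqrt{s^2+t^2}\big)\qquad\text{for all }s,t,\vartheta .
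\]
Choose $c_1=c_0/8$. Since $\sinh(2t)\le2te^{2t}$ and $\kappa$ is large, the integral in \eqref{I2} is at most $C\kappa^{-3/2}$. Thus $\mathcal I\le C$.
\end{proof}

\subsection{Collecting the bounds}
Take $J=\kappa^{1/24}$. By \eqref{lowA}, $T_j\le C/\kappa$ for $j\le4$, and $T_j\le(C\kappa^{-1/4})^j$ for $5\le j\le J$. By Proposition \ref{high}, the terms with $j>J$ add up to at most $C/\kappa$. Lemma \ref{expansion} now gives $\Var[F_{K,k}]\le C/\kappa$, which proves Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

In this section $K=\B_p^n$, and constants may depend on $p$, or on $\varepsilon$ if $p=\infty$. We assume that $n$ is large. The remaining finitely many cases only affect the constants, because $T_2>0$ for all $1\le k<n$ by \eqref{T2} and Lemma \ref{onedim} below.

\subsection{The set-up}
We have
\[
\|x\|_p^{-k}=\frac1{\Gamma(k/p)}\int_0^\infty u^{k/p-1}e^{-u\|x\|_p^p}\,\dint u\quad(p<\infty),\qquad
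\|x\|_\infty^{-k}=k\int_0^\infty u^{k-1}\mathbf 1_{\{u\|x\|_\infty\le1\}}\,\dint u .
\]
Hence there is a pair $(U,X)$ with $X\sim\overline\mu$ such that, given $U$, the coordinates of $X$ are independent with law $\eta_U$. Write $v=v(U)$. Then
\[
nv=\E[\,|X|^2\mid U],\qquad|X|^2\sim\chi^2_d .
\]
If $p<\infty$, integration by parts gives $1-v(u)=pu\int|x|^p\dint\eta_u$. Thus $n(1-v)=p\,\E[U\|X\|_p^p\mid U]$, and $U\|X\|_p^p$ has the gamma distribution with shape $k/p$. Conditional Jensen inequalities yield
\begin{equation}\label{vvar}
\E v=\frac dn,\qquad\Var[v]\le\frac{C\min\{k,d\}}{n^2},
\end{equation}
and, together with the Cauchy-Schwarz inequality,
\begin{equation}\label{vmoments}
\E\big[v^j(1-v)^q\big]\le(Cj)^{2j}\Big(\frac dn\Big)^j\Big(\frac kn\Big)^q\qquad(1\le q\le j).
\end{equation}
For $p=\infty$ these bounds follow from the information on $|X|^2$ alone, since $k\ge\varepsilon n$. In that case \eqref{vmoments} remains true without the factor $(1-v)^q$ on the left.

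Let $c_b(u)$ be the $b$-th cumulant of $\eta_u$.

\begin{lemma}\label{onedim}
For even $b\ge4$ we have $|c_b(u)|\le(Cb)^{2b}v(u)^{b/2}$. If $p<\infty$, the right-hand side may be multiplied by $1-v(u)$. For every $p\ne2$, the cumulant $c_4(u)$ has the sign of $2-p$, and
\[
|c_4(u)|\ge c\,v(u)^2(1-v(u)).
\]
\end{lemma}

\begin{proof}
Since $\eta_u$ is symmetric and log-concave, its $r$-th moment is at most $(Cr)^rv(u)^{r/2}$. The cumulant $c_b$ is a polynomial in the moments whose coefficients have absolute sum at most $b^b$. This gives the first bound.

Let $p<\infty$. The derivative in $u$ of the $r$-th moment is $-\Cov_{\eta_u}[x^r,|x|^p]$, which is at most $(Cr)^r$ in absolute value. Since $c_b(0)=0$, we get $|c_b(u)|\le(Cb)^{2b}u$. The second claim follows, because $1-v(u)\ge c\min\{u,1\}$ and $v(u)\ge c$ for $u\le1$.

To treat $c_4$, let $\omega(x):=1+pu|x|^{p-2}$. Integration by parts gives $\int x^2\omega\,\dint\eta_u=1$ and $\int x^4\omega\,\dint\eta_u=3v(u)$. In terms of the probability measure $\widehat\eta_u:=x^2\eta_u/v(u)$, this means that
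\[
\frac{c_4(u)}{v(u)^2}=-\Cov_{\widehat\eta_u}[x^2,\omega]=-pu\,\Cov_{\widehat\eta_u}\big[x^2,|x|^{p-2}\big].
\]
The last covariance is nonzero and has the sign of $p-2$, by strict monotonicity. The same formula shows that the continuous function $c_4/(v^2(1-v))$ has a nonzero limit as $u\to0$. As $u\to\infty$ it converges to the normalized fourth cumulant of the density proportional to $e^{-|x|^p}$. That cumulant is nonzero by the same argument with $\omega=p|x|^{p-2}$.

For $p=\infty$ and $r=1/u$, integration by parts gives $c_4=-(1-v)(r^2-3v)$. We have $v<r^2/3$ because the density decreases strictly in $|x|$. The ratio $(r^2-3v)/v^2$ tends to $6/5$ as $r\to0$ and to infinity as $r\to\infty$, so it is bounded below.
\end{proof}

Apply \eqref{partitions} to the product measure $\eta_u^{\otimes n}$. Its cumulant tensors are $c_b(u)\sum_ie_i^{\otimes b}$, with norm $\sqrt n\,|c_b(u)|$. Its covariance is scalar, so partitions containing a pair contribute nothing. There are at most $(2j)^{2j}$ partitions. Lemma \ref{onedim}, \eqref{vmoments}, and Lemma \ref{representation} therefore give $T_1=0$ and
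\begin{equation}\label{lowB}
T_j\le(Cj)^{16j}\Big(\frac d{nk}\Big)^j\max_{1\le q\le j/2}\Big(\frac{k^2}n\Big)^q\qquad(2\le j\le n).
\end{equation}

\subsection{The size of the leading term}
For $j=2$ the same expansion reads $\int Y\dint\overline\mu=\E[c_4(U)]\langle\mathsf Y,\sum_ie_i^{\otimes4}\rangle$. The traceless part of $\sum_ie_i^{\otimes4}$ corresponds to the polynomial
\[
Y_*(x):=\sum_{i=1}^nx_i^4-\frac3{n+2}|x|^4,\qquad\|\mathsf Y_*\|^2=\sum_{i=1}^nY_*(e_i)=\frac{n(n-1)}{n+2}.
\]
Hence $\phi_2$ is a multiple of $Y_*$, and Lemma \ref{representation} gives
\begin{equation}\label{T2}
T_2=\frac{n^2(n+4)(n+6)}{8(n+1)\,k(k+2)\,d(d+2)}\,\big(\E[c_4(U)]\big)^2 .
\end{equation}

We claim that $\E[v^2(1-v)]\ge c(d/n)^2(k/n)$. If $d\le n/2$, then \eqref{vvar} gives $\Pro[v>3/4]\le Cd/n^2$, and so
\[
\E[v^2(1-v)]\ge\frac14\big(\E[v\mathbf 1_{\{v\le3/4\}}]\big)^2\ge\frac14\Big(\frac d{2n}\Big)^2 .
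\]
If $k\le n/2$, then $\Pro[v<1/4]\le Ck/n^2$, and so
\[
\E[v^2(1-v)]\ge\frac1{16}\E\big[(1-v)\mathbf 1_{\{v\ge1/4\}}\big]\ge\frac k{32n}.
\]
Since $c_4$ has constant sign, the claim, Lemma \ref{onedim}, \eqref{T2}, and \eqref{lowB} show that
\begin{equation}\label{T2order}
c\,\frac{d^2}{n^3}\le T_2\le C\,\frac{d^2}{n^3}.
\end{equation}

\subsection{A bound for the gradient of the leading term}
We show that
\begin{equation}\label{gradient}
\E\Big|\frac{|\nabla F_2|^2}{\Lambda_2T_2}-1\Big|\le\frac C{\sqrt n}.
\end{equation}
Let $P$ be the orthogonal projection onto $E$, and put $W:=\sum_aP_{aa}^2$. Then
\[
\mathcal RY_*=\frac{3W}{k(k+2)}-\frac3{n+2},
\]
so $F_2$ is a nonzero multiple of $W-\E W$. By Lemma \ref{expansion} and \eqref{normY}, $\Var[W]$ has order $k^2d^2/n^5$. Replacing $E$ by $E^\perp$ changes $W$ by a constant, so we may assume that $k\le n/2$. Then $\E|\nabla W|^2=\Lambda_2\Var[W]\ge ck^2/n^2$.

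Put $\delta_a:=P_{aa}-k/n$ and $\delta:=\diag(\delta_a)$. For each unit vector $z$, the variable $\langle Pz,z\rangle$ has the beta distribution with parameters $k/2$ and $d/2$. By polarization, for every fixed $q$,
\begin{equation}\label{entries}
\|\delta_a\|_{L^q}+\|P_{ab}\|_{L^q}\le C_q\frac{\sqrt k}n\quad(a\ne b),\qquad\|P_{aa}\|_{L^q}\le C_q\frac kn .
\end{equation}
From $\partial_{ab}P=J_{ab}P-PJ_{ab}$ we get $\partial_{ab}W=4P_{ab}(\delta_a-\delta_b)$. Thus $|\nabla W|^2=16\,\Xi$, where
\[
\Xi:=\sum_a\delta_a^2P_{aa}-\tr(\delta P\delta P).
\]
The differential of $\Xi$ is $\tr(M\,\dint P)$, with
\[
M:=\diag(m_a)-2\delta P\delta,\qquad m_a:=\delta_a^2+2\delta_aP_{aa}-2\sum_bP_{ab}^2\delta_b .
\]
Hence $|\nabla\Xi|^2=2\|MP-PM\|^2\le8\|MP\|^2$.

By \eqref{entries} and the inequalities of H\"older and Minkowski, $\|m_a\|_{L^4}\le Ck^{3/2}/n^2$. Therefore
\[
\E\|\diag(m_a)P\|^2=\sum_a\E[m_a^2P_{aa}]\le Ck^4/n^4 .
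\]
H\"older's inequality for Schatten norms gives $\|\delta P\delta P\|\le\|\delta P\|_{S_4}^2=\|P\delta^2P\|\le\|\delta^2P\|$. Therefore
\[
\E\|\delta P\delta P\|^2\le\sum_a\E[\delta_a^4P_{aa}]\le Ck^3/n^4 .
\]
By \eqref{gap} we conclude that $\Var[\Xi]\le Ck^4/n^5\le C(\E\,\Xi)^2/n$. This proves \eqref{gradient}.

\subsection{A bound for the remainder}

\begin{proposition}\label{remainder}
If $k\ge7$, then $\sum_{j\ge3}\Lambda_jT_j\le Ck^{-1}\Lambda_2T_2$. If $k\le\sqrt n$, then $\Var_\sigma[\phi]\le Ck^2/n$.
\end{proposition}

\begin{proof}
\emph{The case $k\le\sqrt n$.} Here $p<\infty$. Let $Z:=|G_1|^p/\E|G_1|^p$. There is an $L=L(p)$ such that
\[
\E e^{-zZ}\le(1+Lz)^{-1/L}\qquad\text{for all }z\ge0.
\]
Indeed, if $L>\max\{p,\E Z^2\}$, this holds near $0$ by Taylor's formula, and near infinity because the left-hand side is $O(z^{-1/p})$. On the remaining compact interval it holds for large $L$, since the right-hand side increases to $1$ as $L\to\infty$.

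Let $\overline Z$ be the average of $n$ independent copies of $Z$, and put $N=n/L$ and $r=2k/p$. The independence of $|G|$ and $G/|G|$, together with Jensen's inequality, gives
\[
\int\phi^2\,\dint\sigma\le\frac{\E\|G\|_p^{-2k}}{(\E\|G\|_p^{-k})^2}\le\E\,\overline Z^{\,-r}
\le\int_0^\infty\frac{y^{r-1}}{\Gamma(r)}\Big(1+\frac yN\Big)^{-N}\dint y=\frac{N^r\Gamma(N-r)}{\Gamma(N)}\le1+\frac{Ck^2}n .
\]
This is the second claim. For $k\ge7$ and $j\ge3$,
\[
\frac{\Lambda_{j+1}r_{j+1}(k)}{\Lambda_jr_j(k)}\le\Big(1+\frac1j\Big)^2\frac{2j+1}{2j+k}\le1 .
\]
Since $r_3(k)\le15/k^3$, it follows that $\sum_{j\ge3}\Lambda_jT_j\le\Lambda_3r_3(k)\Var_\sigma[\phi]\le C\Lambda_2/(nk)$. By \eqref{T2order}, this is the first claim.

\emph{The case $k>\sqrt n$.} As $\Lambda_j\le j^2\Lambda_2$, it suffices to bound $\sum_{j\ge3}j^2T_j$. Put $J:=n^{1/200}$. The maximum in \eqref{lowB} is attained at $q=\lfloor j/2\rfloor$. Both $d/(nk)$ and $d^2/n^3$ are at most $1/k$, so \eqref{T2order} yields
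\[
T_j\le(Cj)^{16j}k^{1-\lceil j/2\rceil}\,T_2 .
\]
For $3\le j\le20$ this is at most $CT_2/k$. For $20<j\le J$ it is at most $n(Cn^{-1/6})^jT_2$. Hence $\sum_{3\le j\le J}j^2T_j\le CT_2/k$. Since $T_2/k\ge cn^{-4}$, it remains to show that
\begin{equation}\label{tailB}
\sum_{j>J}j^2T_j\le Cn^{-4}.
\end{equation}

Let $m:=\lceil n^{1/2000}\rceil$. If $d\ge m$, then $\kappa\ge m/2$, and \eqref{tailB} follows from Proposition \ref{high}.

Suppose that $d<m$. Then $w_k(\tau)(1-\tau^2)^{-m}\le(1-\tau^2)^{-2m}$, and we estimate the mean of the latter directly. Fix $\theta'$ and condition on $U$. We may take $\theta=X'/|X'|$ with $X':=X/\sqrt v$. The coordinates of $X'$ are independent, symmetric, and log-concave with variance $1$, so their densities are bounded by $1$. If $\varrho$ is the distance from $X'$ to the line $\R\theta'$, then $1-\tau^2=\varrho^2/|X'|^2$.

Some coordinate of $\theta'$ has modulus at least $n^{-1/2}$. Integrate the density of $X'$ along $\theta'$, and bound the factors belonging to all other coordinates by $1$. This shows that the projection of $X'$ onto $\theta'^\perp$ has density at most $\sqrt n$. Thus $\Pro[\varrho\le y\sqrt n]\le(Cy)^{n-1}$ for $y>0$, and $\E\varrho^{-8m}\le(C/n)^{4m}$. Minkowski's inequality gives $\E|X'|^{8m}\le(Cnm^2)^{4m}$. By the Cauchy-Schwarz inequality, the right-hand side of \eqref{tailformula} is at most $(Cm^2)^{2m}$. Therefore
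\[
\sum_{j>J}j^2T_j\le(Cm^2)^{2m}\sup_{j>J}\,j^2\Big(\frac{3m}{2j}\Big)^m\le J^2\Big(\frac{Cm^5}J\Big)^m\le J^2\big(Cn^{-1/400}\big)^m .
\]
This proves \eqref{tailB}.
\end{proof}

\subsection{Collecting the bounds}
If $k<7$, then $T_2\le\Var[F]\le\Var_\sigma[\phi]\le C/n$, and the bound on the distance is trivial. In view of \eqref{T2order}, this settles that case.

Let $k\ge7$. Write $s^2:=\Var[F]$ and $F=F_2+F'$, and define $\epsilon\ge0$ by $\epsilon^2\Lambda_2T_2=\sum_{j\ge3}\Lambda_jT_j$. By Proposition \ref{remainder}, $\epsilon^2\le C/k$. In particular,
\begin{equation}\label{variance}
T_2\le s^2\le(1+C/k)\,T_2,
\end{equation}
which together with \eqref{T2order} proves the variance estimate. Next,
\[
\langle\nabla F,\nabla(-\Delta)^{-1}F\rangle=\frac{|\nabla F_2|^2}{\Lambda_2}+\langle\nabla F_2,\nabla(-\Delta)^{-1}F'\rangle+\langle\nabla F',\nabla(-\Delta)^{-1}F\rangle .
\]
By the Cauchy-Schwarz inequality, the $L^1$-norms of the last two terms are at most
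\[
\Big(\Lambda_2T_2\sum_{j\ge3}\frac{T_j}{\Lambda_j}\Big)^{1/2}\le\epsilon s^2
\qquad\text{and}\qquad
\Big(\epsilon^2\Lambda_2T_2\sum_{j\ge2}\frac{T_j}{\Lambda_j}\Big)^{1/2}\le\epsilon s^2 .
\]
Combining these bounds with \eqref{gradient} and \eqref{variance} in \eqref{stein}, we arrive at
\[
\TV(F/s,N_1)\le C\Big(\frac1{\sqrt n}+\frac1k+\epsilon\Big)\le\frac C{\sqrt k}.
\]
This proves Theorem \ref{thmB}. \qed

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

Here constants may depend on $p$ and $\lambda$, and $n$ is so large that $\lambda/2\le\lambda_n\le(1+\lambda)/2$. Put $F:=F_{\B_p^n,k_n}$, $s_n^2:=n\Var[F]$, and $\epsilon_n:=\max\{n^{-1/2},|\lambda_n-\lambda|\}$. Lemma \ref{onedim} shows that $s(p,\lambda)>0$.

\subsection{A bound for the difference of the variances}
Regard $c_4$ as a function $\widetilde c_4$ of the variance $v\in(0,1)$. This function is smooth, and it is bounded by Lemma \ref{onedim}. Hence $|\widetilde c_4(y)-\widetilde c_4(1-\lambda)|\le C|y-(1-\lambda)|$ for all $y\in(0,1)$. By \eqref{vvar},
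\[
\big|\E[c_4(U)]-\widetilde c_4(1-\lambda)\big|\le C\,\E|v(U)-(1-\lambda)|\le C\epsilon_n .
\]
Inserting this into \eqref{T2} and using \eqref{variance}, we obtain
\begin{equation}\label{limitvariance}
\big|s_n^2-s(p,\lambda)^2\big|\le C\epsilon_n .
\end{equation}

\subsection{Collecting the bounds}
As in \cite{JP}, we pass through the Gaussian with the exact variance. The triangle inequality gives
\[
\TV\big(\sqrt n\,F,N_{s(p,\lambda)}\big)\le\TV\big(\sqrt n\,F,N_{s_n}\big)+\TV\big(N_{s_n},N_{s(p,\lambda)}\big).
\]
The first term is at most $C/\sqrt n$ by Theorem \ref{thmB}. The second is at most $C\epsilon_n$ by \eqref{gaussians} and \eqref{limitvariance}. This proves Theorem \ref{thmC}. \qed

\end{document}
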